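\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{defin}{Definition}[section]
\newtheorem{theo}[defin]{Theorem}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{oss}[defin]{Remark}
\newtheorem{ex}[defin]{Example}
\def\dimo{\noindent\mbox{\sc proof: }}
\def\eproof{\hspace*{\fill}$\Box$\vspace{10pt}}
\def\cA{{\cal A}}
\def\cM{{\cal M}}

\title{Strategy-proof improvements of \\ random serial dictatorship with indifference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the market sizes for which random serial dictatorship -- RSD, for short -- is stochastically dominated by another strategy-proof mechanism when agents may express indifference. With $n$ agents and $m$ objects, this happens if and only if $m\geq 2$ and either $n\geq 5$ or $n=4>m$. In particular, RSD is dominated in every balanced market with at least five agents, and one tie in one ranking is enough for this. Balanced markets are the only ones for which the question is still open with strict preferences. We do not settle that case, but we prove that, whatever the size of the market, an improvement cannot be confined to three agents.
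\end{abstract}

\section{Introduction}

In this paper we decide whether random serial dictatorship can be improved upon without giving up strategy-proofness. Our setting is the following:
\begin{itemize}
\item $N$ is a set of $n$ agents, and $A$ is a set of $m$ indivisible objects;
\item each agent receives at most one object, and prefers any object to none;
\item each agent may report any {\it weak order} on $A$;
\item lotteries are compared by first-order stochastic dominance.
\end{itemize}
A market is {\it balanced} if $n=m$. Under RSD the agents are put in a uniformly random order and are served in turn (Abdulkadiro\u{g}lu and S\"onmez \cite{AS}). A mechanism {\it dominates} RSD if it gives every agent, at every profile, a lottery at least as good, and sometimes a better one (see Definition \ref{dom}).

\bigskip
RSD is strategy-proof and ex post efficient, and it treats equals equally. Yet at some profiles its lotteries can be improved for everybody (Bogomolnaia and Moulin \cite{BM}). Whether a strategy-proof mechanism can realize some of these gains is a question that goes back to Zhou \cite{Z}. Erdil \cite{E} showed that it can if objects may be unacceptable. Basteck and Ehlers \cite{BE} showed that, when every agent receives an object, it cannot under an additional requirement called bounded invariance. For strict preferences the present state of the question is as follows.

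\begin{theo}\label{known}
Let preferences be strict, and consider the mechanisms that are strategy-proof, are ex post efficient and treat equals equally.
\begin{itemize}
\item[(i)] One of them dominates RSD if $4\leq n<m$, and also if $n\geq 4$ and $2\leq m<n$.
\item[(ii)] None of them dominates RSD if $n\leq 3$, or if $n=m\in\{4,5\}$.
\end{itemize}
\end{theo}

The cases $n=m+1\geq 4$ and $n=m=5$ are due to Cs\'aji and Pej\'o \cite{CP}, the latter with the help of a computer. The others can be found in Ben Zaquen and Holzman \cite{BH}. Balanced markets with $n\geq 6$ are left open in \cite{CP}, where it is also shown that an improvement in a balanced market cannot be confined to a fixed pair of agents.

\bigskip
When indifference is allowed, RSD has a standard efficient version, in which the ties of an agent are resolved in favor of those who come after her (Svensson \cite{S}, Bogomolnaia et al. \cite{BDE}). It is ex ante efficient if all agents have two indifference classes (Bogomolnaia and Moulin \cite{BM2}). We know of no answer to the dominance question for arbitrary weak orders, and Theorem \ref{known} does not supply one in either direction. On the one hand, there are new profiles at which to improve. On the other hand, an improvement at strict profiles has to be extended to all reports with ties.

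Our main result, Theorem \ref{main}, gives the answer for all $n$ and $m$:
\begin{center}
{\it with indifference, RSD is dominated if and only if $m\geq 2$ and either $n\geq 5$ or $n=4>m$.}
\end{center}
Both differences from the strict case actually occur. Indifference creates an improvement for $n=m=5$, and it destroys all improvements for $n=4<m$. We now describe what happens in each scenario.

{\sc More agents than objects.} Cs\'aji and Pej\'o \cite{CP} improve on RSD by correlating two random events that RSD keeps independent, namely which object is left last and who receives it. A local version of their construction works for weak orders too.

{\sc Enough objects, at least five agents.} The gain in \cite{CP} requires an agent who may be left with nothing. We keep their idea of correlation, but apply it to two contests between disjoint pairs of agents. None of the four contestants gains or loses. One of them, however, is indifferent between two objects, and the correlation lets a fifth agent choose between these two objects more often. This covers the balanced markets.

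{\sc Enough objects, at most four agents.} An agent who gains probability on a set of objects still gains when she reports this set as her upper indifference class and everything else as her lower one. We show that, with at most three other agents, this is impossible. The proof builds a set of objects that contains the upper class, is always fully assigned, and of which nobody else can give up a share without being worse off.

{\sc Balanced markets without ties.} Our improvement for balanced markets agrees with RSD at all strict profiles, so the open case of Theorem \ref{known} remains open. What we prove about it is Theorem \ref{three}: an improvement cannot be confined to three agents. This strengthens the result of \cite{CP} on pairs, and it holds for every ex post efficient strategy-proof mechanism in place of RSD.

\bigskip
Section 2 contains the definitions and a basic example. Section 3 studies an agent with two indifference classes, in preparation for the negative part of the classification. The improving mechanisms are constructed in Section 4. Section 5 proves Theorem \ref{main} and states Theorem \ref{three}, to whose proof the Appendix is devoted.

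\section{Strategy-proofness and dominance}

A profile $P=(P_i)_{i\in N}$ consists of weak orders on $A$. We write $\succsim_i$, $\succ_i$ and $\sim_i$ for the weak preference, the strict preference and the indifference of agent $i$. A {\it top set} of $P_i$ is a nonempty set $S\subseteq A$ such that $x\succ_i y$ for all $x\in S$ and $y\in A\setminus S$.

An {\it assignment} $\mu$ gives each agent $i$ an outcome $\mu(i)$, which is an object or nothing, and gives no object twice. It is {\it efficient} if no assignment is weakly better for all agents and strictly better for one. A {\it mechanism} $f$ associates with each profile a lottery over assignments. We denote by $f_i(P)(S)$ the probability that $i$ receives an object of $S$. The mechanism is {\it ex post efficient} if it only selects efficient assignments. It is {\it anonymous} ({\it neutral}) if it commutes with the relabelings of the agents (of the objects). An anonymous mechanism treats equals equally.

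\begin{defin}
A mechanism $f$ is {\bf strategy-proof} if $f_i(P)(S)\geq f_i(Q_i,P_{-i})(S)$ for every profile $P$, agent $i$, report $Q_i$ and top set $S$ of $P_i$.
\end{defin}

\begin{defin}\label{dom}
A mechanism $f$ {\bf weakly dominates} $g$ if $f_i(P)(S)\geq g_i(P)(S)$ for every profile $P$, agent $i$ and top set $S$ of $P_i$. It {\bf dominates} $g$ if, moreover, one of these inequalities is strict.
\end{defin}

The following observation is well known (see, e.g., \cite[Lemma 2]{CP}). If $f$ is strategy-proof and $S$ is a top set of both $P_i$ and $Q_i$, then $f_i(P)(S)=f_i(Q_i,P_{-i})(S)$, because each of the two types could imitate the other. Hence, for strategy-proof $f$ and $g$, the {\bf gain}
$$
w_i(S,P_{-i})=f_i(P)(S)-g_i(P)(S)
$$
is the same for all reports $P_i$ that have $S$ as a top set. The mechanism $f$ dominates $g$ exactly when all gains are nonnegative and one is positive.

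\begin{defin}
Let $\pi=(\pi_1,\dots,\pi_n)$ be an order of the agents. Let $\cM_0$ be the set of all assignments, and let $\cM_k$ consist of the members of $\cM_{k-1}$ that $\pi_k$ likes best. The {\bf serial dictatorship} with order $\pi$ selects a member of $\cM_n$ uniformly at random. {\bf RSD} is the serial dictatorship with a uniformly random order.
\end{defin}

We call $\{\mu(\pi_k):\mu\in\cM_{k-1}\}$ the {\it menu} of $\pi_k$. It depends only on the order and the reports of her predecessors, and she receives an element of it that is best according to her report. Thus serial dictatorships are strategy-proof. They are ex post efficient as well: an assignment that everybody weakly prefers to a member of $\cM_n$ belongs, by induction, to every $\cM_k$, and so makes nobody better off. Consequently RSD has both properties. It is clearly anonymous and neutral.

\begin{ex}\label{example}
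{\rm Take five agents and the objects $a,b,c,d,e$. Let the first four rankings begin as follows, the remaining objects being ranked strictly below those shown:
$$
1:\ a\succ b,\qquad 2:\ a\succ b\sim c,\qquad 3:\ d\succ c,\qquad 4:\ d\succ e.
$$
Agents 1 and 2 compete for $a$, while 3 and 4 compete for $d$. The table shows the outcome of four serial dictatorships.
$$
\begin{array}{l|cccc|c}
\mbox{order} & 1 & 2 & 3 & 4 & \mbox{objects in the menu of 5}\\ \hline
\alpha=(1,2,4,3,5) & a & b & c & d & e\\
\beta=(2,1,3,4,5) & b & a & d & e & c\\ \hline
\alpha'=(1,2,3,4,5) & a & b\mbox{ or }c & d & e & b,\ c\\
\beta'=(2,1,4,3,5) & b & a & c & d & e
\end{array}
$$
Under $\alpha$, agent 3 needs $c$, so agent 2 is given $b$. Under $\alpha'$, her tie is still unresolved when the turn of agent 5 comes.

Suppose that we replace $\alpha$ and $\beta$ by $\alpha'$ and $\beta'$. Agents 1, 3 and 4 receive the same objects as often as before, and agent 2 is equally well off. For agent 5, the menu with $e$ occurs as often as before, and the menu with $c$ has been enlarged by $b$.}\eproof
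\end{ex}

\section{Loose objects and the sets $X_\mu$}

Throughout this section we assume that {\bf $n\leq 4$ and $m\geq n$}. In particular, an efficient assignment gives an object to every agent. We fix a profile at which agent $i$ has exactly two indifference classes, an upper class $S$ and a lower class $A\setminus S$. The other agents have arbitrary weak orders.

\begin{defin}
Let $\nu$ be an efficient assignment. We say that $\nu$ is {\bf failing} if $\nu(i)\notin S$. An object $x$ is {\bf loose at $\nu$} if it is unassigned, or if $x=\nu(i)\notin S$. An object is {\bf loose} if it is loose at some efficient assignment.
\end{defin}

\begin{lem}\label{swap}
Let $x$ be loose at $\nu$, and let $j\neq i$. Then $\nu(j)\succsim_j x$. If $\nu(j)\sim_j x$, then $\nu(j)$ is loose.
\end{lem}

\dimo
Suppose that $x\succsim_j\nu(j)$. Give $x$ to $j$ and, if $x$ was held by $i$, give $\nu(j)$ to $i$. Nobody is worse off. Since $\nu$ is efficient, nobody is better off. Hence $x\sim_j\nu(j)$, the new assignment is efficient, and $\nu(j)$ is loose at it.
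\eproof

\begin{defin}
For a failing assignment $\mu$, we denote by $X_\mu$ the smallest set of objects that contains $S$ and has the following property: if $j\neq i$, $\mu(j)\in X_\mu$ and $y\succsim_j\mu(j)$, then $y\in X_\mu$.
\end{defin}

Equivalently, $x\in X_\mu$ if there is a chain $x_0,x_1,\dots,x_q=x$ with $x_0\in S$ in which, for $t<q$, the object $x_t$ is held at $\mu$ by an agent $j_t\neq i$ with $x_{t+1}\succsim_{j_t}x_t$. The least possible $q$ is the {\it depth} of $x$. If it is positive, we call the object before $x$ in a shortest chain a {\it predecessor} of $x$.

No object $x\in X_\mu$ is loose at $\mu$. Otherwise, along a shortest chain to $x$, we could give $x_0$ to $i$ and $x_{t+1}$ to $j_t$, which would improve on $\mu$. Therefore {\bf all objects of $X_\mu$ are held at $\mu$ by agents other than $i$, and $|X_\mu|\leq 3$.}

\begin{lem}\label{noloose}
If $\mu$ is failing, then no object of $X_\mu$ is loose.
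\end{lem}

\dimo
Suppose the contrary. Let $x\in X_\mu$ be a loose object of least depth, and let it be loose at $\nu$. Let $k$ be the holder of $x$ at $\mu$. By Lemma \ref{swap} we have $\nu(k)\succsim_k x$, so $\nu(k)\in X_\mu$.

\medskip
Case $x\in S$.

Then $x$ is unassigned at $\nu$, and efficiency gives $s:=\nu(i)\in S$. Let $j$ be the holder of $s$ at $\mu$. Moving $i$ from $s$ to $x$ yields an efficient assignment at which $s$ is loose. Hence $\nu(j)\succsim_j s$ and $\nu(j)\in X_\mu$. Now $x$, $s$, $\nu(j)$ and $\nu(k)$ are four distinct elements of $X_\mu$, which is impossible.

\medskip
Case $x\notin S$.

Let $z=\mu(j)$ be a predecessor of $x$. Then $j\neq k$ and $\nu(j)\succsim_j x\succsim_j z$, so $\nu(j)\in X_\mu$. The objects $\nu(j)$ and $\nu(k)$ are distinct elements of $X_\mu\setminus\{x\}$. This set has at most two elements, so one of the two objects is $z$.

If $\nu(j)=z$, then $z\sim_j x$. If $\nu(k)=z$, then $z\succsim_k x$. This preference cannot be strict, for then $j$ and $k$ could improve on $\mu$ by an exchange. In both cases the holder of $z$ at $\nu$ is indifferent between $z$ and $x$. By Lemma \ref{swap} the object $z$ is loose, although its depth is smaller than that of $x$.
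\eproof

\begin{lem}\label{enter}
Let $\mu$ be failing and $\nu$ efficient. Suppose that $j\neq i$, that $x:=\nu(j)\in X_\mu$, and that $y\succsim_j x$ for some $y\notin X_\mu$. Then $\nu$ is failing and $y\in X_\nu$.
\end{lem}

\dimo
By Lemmas \ref{swap} and \ref{noloose}, the object $y$ is not loose at $\nu$. Since $y\notin S$, it follows that $y=\nu(k)$ for an agent $k\notin\{i,j\}$.

Say that an agent other than $i$ is {\it attached} to an object if she strictly prefers it to all objects outside $X_\mu$. An agent who holds an element of $X_\mu$ at $\mu$ is attached to that element and to everything she weakly prefers to it.

Agent $j$ is not attached to $x$, because $y\succsim_j x$. Neither is $k$, since otherwise $j$ and $k$ could improve on $\nu$ by an exchange. As $n\leq 4$, the only agent attached to $x$ is its holder $h$ at $\mu$, and $N=\{i,j,k,h\}$. If $x$ had a predecessor, the holder of the predecessor at $\mu$ would be a second agent attached to $x$. Hence $x\in S$.

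Suppose that $s:=\nu(i)\in S$. Then $s\neq x$, so the holder of $s$ at $\mu$ is $j$ or $k$, and she is attached to $s$. If she is $j$, give $s$ to $j$ and $x$ to $i$. If she is $k$, give $s$ to $k$, $y$ to $j$ and $x$ to $i$. Either change improves on $\nu$, a contradiction.

Thus $\nu$ is failing. From $\nu(j)=x\in S\subseteq X_\nu$ and $y\succsim_j x$ we get $y\in X_\nu$.
\eproof

\begin{prop}\label{twoclass}
Let $p$ be a lottery over efficient assignments, and let $q$ be any lottery over assignments. If $q_j(U)\geq p_j(U)$ for every $j\neq i$ and every top set $U$ of $P_j$, then $q_i(S)\leq p_i(S)$.
\end{prop}

\dimo
If no efficient assignment is failing, then $p_i(S)=1$ and we are done. Otherwise let $X$ be the union of the sets $X_\mu$ over all failing $\mu$. It contains $S$. By Lemma \ref{noloose} it contains no loose object, and therefore
$$
\sum_{j\in N}p_j(X)=|X|,\qquad p_i(X)=p_i(S).
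$$
For $j\neq i$, let $U_j\subseteq X$ be the set of objects that $j$ strictly prefers to all objects outside $X$. It is empty or a top set of $P_j$. By Lemma \ref{enter}, whenever $j$ holds an element of $X$ at an efficient assignment, all objects that she weakly prefers to it lie in $X$. That element is then in $U_j$. Hence
$$
q_j(X)\geq q_j(U_j)\geq p_j(U_j)=p_j(X).
$$
Since no object is given twice, we conclude that
$$
q_i(S)\leq q_i(X)\leq |X|-\sum_{j\neq i}q_j(X)\leq |X|-\sum_{j\neq i}p_j(X)=p_i(S).
$$
\eproof

\section{Constructing strategy-proof improvements}

All our improvements are obtained by one operation on RSD.

\begin{defin}
Let $\alpha$ and $\beta$ be two orders in which agents 3 and 4 are adjacent, and let $\cal T$ be a set of profiles. The associated {\bf switching mechanism} draws an order $\pi$ uniformly at random. If the profile is in $\cal T$ and $\pi\in\{\alpha,\beta\}$, it exchanges the positions of 3 and 4. It then runs the serial dictatorship with the resulting order.
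\end{defin}

A switching mechanism is ex post efficient, because its outcomes are outcomes of serial dictatorships.

\begin{prop}\label{enough}
If $5\leq n\leq m$, there is a strategy-proof switching mechanism that dominates RSD.
\end{prop}

\dimo
Choose five objects $a,b,c,d,e$ and further distinct objects $o_6,\dots,o_n$. Let $E$ be the set of the remaining objects, which may be empty. Fix rankings for the agents $1,\dots,4$ that begin as in Example \ref{example}, and for each $j\geq 6$ a strict ranking that begins with $o_j$. Let $\cal T$ consist of the profiles at which all agents other than 5 report these rankings. Let $\alpha$ and $\beta$ be the orders of the Example, preceded by $6,\dots,n$. Call $\phi$ the associated switching mechanism.

At a profile in $\cal T$, and under each of the four orders involved, every $j\geq 6$ receives $o_j$. The table of the Example then applies, with $E$ added to the menus of agent 5. We consider the agents in three groups.

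{\it Agents other than 2 and 5.} By the table, each of them has the same lottery under $\phi$ and under RSD at every profile. So she neither loses from $\phi$ nor can manipulate it.

{\it Agent 2.} The exchange does not affect her predecessors or their order. Whatever she reports, her menu for each drawn $\pi$ is therefore the same as under RSD. She is as well off as under RSD, and truth is her best report for every $\pi$.

{\it Agent 5.} Membership of the profile in $\cal T$ does not depend on her report. She thus faces a fixed lottery over serial dictatorships and cannot manipulate. On $\cal T$, the distribution of her menu changes only in that probability $1/n!$ moves from $E\cup\{c\}$ to $E\cup\{b,c\}$. She never loses, and she gains when $b$ is her unique best object.
\eproof

The next construction, for $m\geq 3$, is that of \cite{CP} restricted to one pair of orders. For $m=2$ an improvement with strict preferences is given in \cite{BH}.

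\begin{prop}\label{surplus}
If $n\geq 4$ and $2\leq m<n$, there is a strategy-proof switching mechanism that dominates RSD.
\end{prop}

\dimo
We first fix strict rankings for all agents other than 3 and 4, and two orders.

If $m=2$, call the objects $b$ and $c$. Let $c\succ_1 b$ and $b\succ_2 c$, and let $\alpha$ and $\beta$ begin with $(1,4,3)$ and $(2,3,4)$ respectively.

If $m\geq 3$, call the objects $a,b,c,o_5,\dots,o_{m+1}$. Let the rankings of 1 and 2 begin with $a\succ b$ and $a\succ c$ respectively, and let each $j\in\{5,\dots,m+1\}$ rank $o_j$ first. Both orders begin with $5,\dots,m+1$. Then $\alpha$ continues with $(1,2,4,3)$ and $\beta$ with $(2,1,3,4)$.

All choices not specified are arbitrary. Let $\cal T$ be the set of profiles at which the agents other than 3 and 4 report the fixed rankings, $b\succ_3 c$, and $c\succ_4 b$.

In both cases, on $\cal T$, the only object left when the turn of the pair $\{3,4\}$ comes is $b$ under $\alpha$ and $c$ under $\beta$. Without the exchange, 4 receives $b$ and 3 receives $c$. With it, 3 receives $b$ and 4 receives $c$. So the switching mechanism differs from RSD only in that, on $\cal T$, agent 3 trades probability $1/n!$ of $c$ for $b$, and agent 4 makes the opposite trade. Hence it dominates RSD.

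Only these two agents could manipulate it. Suppose that the reports of the others make the trade available to agent 3. If she strictly prefers $b$ to $c$, the trade lowers the probability of none of her top sets, and truth secures it. Otherwise it raises the probability of none of them, and truth avoids it. Since RSD is strategy-proof, truth is her best report. The same applies to agent 4.
\eproof

\section{The classification theorem}

We can now put together the results of the last two sections.

\begin{theo}\label{main}
Let the agents be allowed to report any weak order on the objects.
\begin{itemize}
\item[(i)] If $m\geq 2$ and either $n\geq 5$ or $n=4>m$, then RSD is dominated by a mechanism that is strategy-proof, ex post efficient, anonymous and neutral.
\item[(ii)] For all other $n$ and $m$, no strategy-proof mechanism dominates RSD. More generally, none dominates any strategy-proof and ex post efficient mechanism.
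\end{itemize}
\end{theo}

\dimo
$(i)$ Proposition \ref{enough} or Proposition \ref{surplus} gives a strategy-proof, ex post efficient mechanism $\phi$ that dominates RSD. Since RSD is anonymous and neutral, every mechanism obtained from $\phi$ by relabeling agents and objects has the same three properties. So does the uniform mixture of all these mechanisms, which is anonymous and neutral.

\medskip
$(ii)$ Suppose that $f$ dominates $g$, that both are strategy-proof, and that $g$ is ex post efficient. The remaining market sizes fall into two cases.

\medskip
Case $n\leq 4$ and $m\geq n$.

Some gain $w_i(S,P_{-i})$ is positive. We have $S\neq A$, because $g$ always gives $i$ an object. Let $P_i$ be the weak order with upper class $S$ and lower class $A\setminus S$. Then $f_i(P)(S)>g_i(P)(S)$, whereas Proposition \ref{twoclass}, applied to $p=g(P)$ and $q=f(P)$, gives the opposite weak inequality.

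\medskip
Case $m<n$, with $m=1$ or $(n,m)=(3,2)$.

The mechanism $g$ always assigns all objects. Since $f_j(P)(A)\geq g_j(P)(A)$ for all $j$, these are equalities, and $f$ assigns all objects too. This settles $m=1$.

For $(n,m)=(3,2)$, name the objects so that, at some profile, an agent $i$ with $a\succ_i b$ receives $a$ more often under $f$ than under $g$. Then $g$ gives her $b$ with positive probability, say at the efficient assignment $\mu$. Some other agent $j$ receives $a$ less often under $f$. Thus $b\succsim_j a$, and $\nu(j)=a$ for some efficient $\nu$. By efficiency, the holder $k$ of $a$ at $\mu$ strictly prefers $a$ to $b$, so $N=\{i,j,k\}$. At $\nu$ the object $b$ is held by $i$ or by $k$, and either of them could improve on $\nu$ by an exchange with $j$. This is a contradiction.
\eproof

\begin{oss}
{\sl
\begin{enumerate}
\item In Proposition \ref{enough} the unspecified parts of the rankings can be taken strict. The improvement then occurs at a profile whose only tie is $b\sim_2 c$. Hence, for $5\leq n\leq m$, RSD is dominated on every domain that contains the strict orders and this one weak order.
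\item Stochastic dominance implies the corresponding inequality for every compatible von Neumann--Morgenstern utility. So, when utilities may have ties, the mechanisms of part $(i)$ are truthful in expectation and are ex ante Pareto improvements of RSD.
\item For $n=4<m$, the improvement at strict profiles of Theorem \ref{known} has no strategy-proof extension to weak orders that weakly dominates RSD.
\end{enumerate}}
\end{oss}

The mechanism of Proposition \ref{enough} changes the lotteries of two agents only. In a balanced market without ties, even three are not enough.

\begin{theo}\label{three}
Let $n=m$ and let preferences be strict. Let $f$ and $g$ be strategy-proof, with $g$ ex post efficient and $f$ weakly dominating $g$. Fix a set $T$ of at most three agents, and the reports of the agents outside $T$. Suppose that, for all reports of the members of $T$, every agent outside $T$ has the same lottery under $f$ and $g$. Then the same is true of the members of $T$.
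\end{theo}

\section{Appendix: the proof of Theorem \ref{three}}

From now on all rankings are strict, and a profile lists the rankings of the members of $T$ only. The proof uses only which gains are positive, and we begin with some terminology.

\begin{itemize}
\item[$(N_1)$] A {\it pattern} on $A$ is a set $\cA$ of triples $(i,S,P_{-i})$, where $i\in T$ and $S$ is a nonempty proper subset of $A$.
\item[$(N_2)$] At a profile $P$, agent $i$ is {\it active at $S$}, and $S$ is an {\it active set}, if $S$ is a top set of $P_i$ and $(i,S,P_{-i})\in\cA$. A profile is {\it live} if some agent is active. An agent who is active at $S$ stays so if she reorders $S$ and $A\setminus S$ separately.
\item[$(N_3)$] An active set $S$ of agent $i$ {\it ends at} her worst object in $S$, and {\it stops before} her best object outside $S$.
\item[$(N_4)$] The {\it favorite} of an agent is her best object.
\end{itemize}

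We are interested in two properties of a pattern.
\begin{itemize}
\item[(C)] At every profile and for every object $x$, some active set ends at $x$ if and only if some active set stops before $x$.
\item[(Z)] No agent is active at a set whose complement consists of favorites of the other agents.
\end{itemize}

\begin{lem}\label{pattern}
Under the assumptions of Theorem \ref{three}, the triples with positive gain form a pattern with properties {\rm (C)} and {\rm (Z)}.
\end{lem}

\dimo
The mechanism $g$, and hence $f$, gives every agent an object. So the gains on $A$ vanish and all objects are always assigned. We let the gain on the empty set be zero.

The probability that $i$ receives $x$ under $f$, minus that under $g$, equals her gain on the top set ending at $x$ minus her gain on the top set stopping before $x$. These differences sum to zero over $i\in T$, and all gains are nonnegative. This gives (C).

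For (Z), let $S$ be a top set of $P_i$, and let each $x\in B:=A\setminus S$ be the favorite of an agent $j_x\neq i$. Suppose that an efficient $\mu$ has $x_0:=\mu(i)\in B$. The map $x\mapsto\mu(j_x)$ is injective on $B$ and never takes the value $x_0$. Iterating it from $x_0$, we get distinct objects $x_0,\dots,x_{q-1}\in B$ and then an object $x_q\in S$. Giving $x_t$ to $j_{x_t}$ for $t<q$, and $x_q$ to $i$, improves on $\mu$. Hence $g_i(P)(S)=1$, and the gain on $S$ is zero.
\eproof

It remains to show that a pattern with (C) and (Z) for at most three agents is empty. Notice that, under (C), at least two agents are active at every live profile. Indeed, if the smallest active set of an agent ends at $x$, an active set that stops before $x$ must belong to somebody else.

\begin{lem}\label{bottom}
Let $\cA$ satisfy {\rm (C)}, and suppose that all agents rank $c$ last at some live profile. For a ranking $Q_j$ of $A\setminus\{c\}$, let $Q_j^c$ be obtained by adding $c$ at the bottom. Let $\cA'$ be the pattern on $A\setminus\{c\}$ consisting of the triples $(i,S,Q_{-i})$ with $(i,S,Q^c_{-i})\in\cA$. Then $\cA'$ is nonempty and satisfies {\rm (C)}. Moreover,
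$$
(i,S,Q_{-i})\in\cA'\ \Rightarrow\ (i,S\cup\{c\},Q^c_{-i})\in\cA .
$$
In particular, if $\cA$ satisfies {\rm (Z)}, so does $\cA'$.
\end{lem}

\dimo
When everybody ranks $c$ last, no active set ends at $c$, so $A\setminus\{c\}$ is not active. The active sets of $\cA$ at such profiles are thus exactly those of $\cA'$, which gives the first assertion. For the implication, let $i$ rank $c$ immediately below $S$. By (C) some active set ends at $c$, and it can only be her own set $S\cup\{c\}$.
\eproof

\begin{lem}\label{two}
Let $T=\{i,j\}$, and let $\cA$ be nonempty and satisfy {\rm (C)}. Then, at some profile, $i$ is active at $A\setminus\{b\}$, where $b$ is the favorite of $j$.
\end{lem}

\dimo
We argue by induction on $|A|$. If the two agents have the same last object at some live profile, the claim follows from Lemma \ref{bottom} and the induction hypothesis. Assume that this never happens.

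Let $c$ be the last object of $i$ at some live profile. Whenever $i$ ranks $c$ last, every active set of $j$ contains $c$, since otherwise $j$ could move $c$ to the bottom and stay active. Among the profiles at which $i$ ranks $c$ last, choose one at which $j$ is active at a set $S$ of least cardinality.

Let $j$ put $c$ last in $S$. Some active set stops before $c$, and it is not hers. So $i$ is active at $A\setminus\{c\}$. If $S=\{c\}$, we are done.

Otherwise take $s\in S\setminus\{c\}$, and let $i$ move $s$ to the top. By (C) some active set ends at $c$, so $j$ is still active at $S$. Now let $j$ put $s$ last in $S$. Some active set stops before $s$, and it cannot belong to $i$, whose favorite is $s$. Hence $j$ is active at $S\setminus\{s\}$, against the choice of $S$.
\eproof

Call an object {\it free} at a profile if it is nobody's favorite.

\begin{lem}\label{descent}
Let $\cA$ satisfy {\rm (C)} and {\rm (Z)}. Suppose that, at some profile, $F$ is a set of free objects that all agents rank in the same order and below all other free objects. Then the complement of every active set contains a free object outside $F$.
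\end{lem}

\dimo
We use induction on $|F|$, for all profiles at once. For $F=\emptyset$ the claim is (Z). Otherwise let $u$ be the common best element of $F$. Suppose that $i$ is active at $S$ and that all free objects outside $S$ lie in $F$. The induction hypothesis, applied to $F\setminus\{u\}$, gives $u\notin S$.

Let $i$ move $u$ to the position immediately below $S$. This changes neither the favorites nor her order of the free objects. By (C), some active set now ends at $u$. The free objects in its complement all lie in $F\setminus\{u\}$, which contradicts the induction hypothesis.
\eproof

\noindent{\sc proof of Theorem \ref{three}:}
Suppose that a nonempty pattern $\cA$ for at most three agents satisfies (C) and (Z), and choose one with $|A|$ as small as possible. By Lemma \ref{two} we have $|T|=3$. By Lemma \ref{bottom}, there is no live profile at which all agents have the same last object.

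\medskip
{\sc Step 1.} {\it There are an object $c$ and a profile at which one agent is active and the other two rank $c$ last.}

Let $c$ be the favorite of an agent $j$ at a live profile. Among the live profiles at which $j$ ranks $c$ first, choose one, $P$, for which the set $L$ of agents who rank $c$ last is as large as possible. Let $\Omega$ be the set of profiles at which $j$ ranks $c$ first, the members of $L$ rank $c$ last, and the other agents report as in $P$.

We claim that no agent $h\notin L\cup\{j\}$ is active at a profile of $\Omega$. If $h$ were active at a set not containing $c$, she could move $c$ to the bottom, against the choice of $L$. If she were active at a set containing $c$, she could put $c$ last in that set. Some active set would then stop before $c$. It could not belong to $j$, nor, by (Z), to a member of $L$. Its owner could therefore move $c$ to the bottom, again against the choice of $L$.

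On $\Omega$, by (Z), no member of $L$ is active at $A\setminus\{c\}$. By (C), then, $j$ is not active at $\{c\}$. Consequently, if we delete $c$ from the rankings and the active sets occurring in $\Omega$, we obtain a nonempty pattern on $A\setminus\{c\}$, for the agents of $L\cup\{j\}$, that satisfies (C). In particular $L\neq\emptyset$.

If $L=\{l\}$, Lemma \ref{two} gives a profile of $\Omega$ at which $j$ is active at $A\setminus\{b\}$, where $b$ is the favorite of $l$. This violates (Z). Hence $L$ consists of two agents $k$ and $l$.

Suppose that $j$ is never active on $\Omega$. We can then fix her ranking as in $P$ and apply Lemma \ref{two} to $k$ and $l$. We find $k$ active at $A\setminus\{b,c\}$, where $b$ and $c$ are the favorites of $l$ and $j$. This too violates (Z), and Step 1 is proved.

\medskip
{\sc Step 2.} {\it The agents $k$ and $l$ can be given the same ranking.}

Consider any profile at which $k$ and $l$ rank $c$ last and $j$ is active at $S$. We have $c\in S$, for otherwise $j$ could move $c$ to the bottom. Let $j$ put $c$ last in $S$. Some active set stops before $c$, and it is not hers. So one of $k$ and $l$ is active at $A\setminus\{c\}$. By (Z) it follows that $S\neq\{c\}$. That agent may reorder $A\setminus\{c\}$ in any way, after which some active set ends at $c$, necessarily the set $S$ of $j$. We record this as follows:

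\medskip
$(*)$ {\it one of $k$ and $l$ can be given any ranking with $c$ last, and $j$ remains active at $S$.}

\medskip
By Step 1 and $(*)$, there is a profile at which $j$ is active and $k$ and $l$ report the same ranking $\sigma$, with $c$ last.

\medskip
{\sc Step 3.} {\it The contradiction.}

Call a profile {\it aligned} if each of $k$ and $l$ reports either $\sigma$, or $\sigma$ with one object other than $c$ moved to the top. Among the aligned profiles, choose one at which $j$ is active at a set $S$ of least cardinality. Let $s$ be the worst object of $S\setminus\{c\}$ according to $\sigma$. By $(*)$, exchanging the names of $k$ and $l$ if necessary, we may assume that $l$ reports $\sigma$ with $s$ moved to the top.

Let $j$ rank $c$ first, put $s$ last in $S$, and order $A\setminus S$ according to $\sigma$. Some active set stops before $s$. It does not belong to $l$, whose favorite is $s$. It does not belong to $j$, by the choice of $S$. So it belongs to $k$, and its complement consists of $s$ and of objects that are below $s$ in $\sigma$.

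Let $F$ be the set of free objects that are below $s$ in $\sigma$. The objects $s$ and $c$ are not free. Hence $F$ is disjoint from $S$, and every free object outside $F$ is above $s$ in $\sigma$. All three agents therefore rank $F$ according to $\sigma$ and below all other free objects. But every free object in the complement of the active set of $k$ lies in $F$, which contradicts Lemma \ref{descent}.

\medskip
The pattern of Lemma \ref{pattern} is thus empty. All gains of the members of $T$ vanish, and their lotteries under $f$ and $g$ coincide.
\eproof

\begin{thebibliography}{99}

\bibitem{AS} A. Abdulkadiro\u{g}lu and T. S\"onmez, Random serial dictatorship and the core from random endowments in house allocation problems, {\it Econometrica} 66 (1998), 689--701.

\bibitem{BE} C. Basteck and L. Ehlers, On (constrained) efficiency of strategy-proof random assignment, {\it Econometrica} 93 (2025), 569--595.

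\bibitem{BH} M. Ben Zaquen and R. Holzman, The domain of RSD characterization by efficiency, symmetry, and strategy-proofness, arXiv:2602.01224 (2026).

\bibitem{BDE} A. Bogomolnaia, R. Deb and L. Ehlers, Strategy-proof assignment on the full preference domain, {\it Journal of Economic Theory} 123 (2005), 161--186.

\bibitem{BM} A. Bogomolnaia and H. Moulin, A new solution to the random assignment problem, {\it Journal of Economic Theory} 100 (2001), 295--328.

\bibitem{BM2} A. Bogomolnaia and H. Moulin, Random matching under dichotomous preferences, {\it Econometrica} 72 (2004), 257--279.

\bibitem{CP} G. Cs\'aji and B. Pej\'o, Improving random serial dictatorship through correlated lotteries, arXiv:2612.20677 (2026).

\bibitem{E} A. Erdil, Strategy-proof stochastic assignment, {\it Journal of Economic Theory} 151 (2014), 146--162.

\bibitem{S} L.-G. Svensson, Queue allocation of indivisible goods, {\it Social Choice and Welfare} 11 (1994), 323--330.

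\bibitem{Z} L. Zhou, On a conjecture by Gale about one-sided matching problems, {\it Journal of Economic Theory} 52 (1990), 123--135.

\end{thebibliography}

\end{document}
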